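\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\legs}{legs}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\flow}{flow}
\newcommand{\OFD}{\textsc{OptimalFlexDraw}}
\newcommand{\FD}{\textsc{FlexDraw}}
\newcommand{\NP}{$\mathcal{NP}$}
\newcommand{\Oh}{\mathcal O}

\begin{document}

\title{Optimal Orthogonal Graph Drawing with\\ Monotone Bend Costs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The problem \OFD{} asks for a planar orthogonal drawing of minimum cost,
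  where each edge has its own cost function of the number of bends and the
  planar embedding may be chosen freely. Bl\"asius, Rutter and Wagner solve
  it in $\Oh(n^2\cdot T_{\flow}(n))$ time if all cost functions are convex
  and the first bend of every edge is free. Here $T_{\flow}(n)$ is the time
  for one planar minimum-cost flow computation.

  We show that convexity is not needed and that $\Oh(n)$ time suffices. Our
  algorithm handles every planar graph of maximum degree~4, provided that
  1)~the cost functions are monotone and 2)~the first bend is free on each
  edge whose endpoints have degree sum at least~7. Both conditions are
  necessary unless $\mathcal P=\mathcal{NP}$. The problem is \NP-hard
  without monotonicity, even if every first bend is free, and it is
  \NP-hard if 7 is replaced by~8.
\end{abstract}

\section{Introduction}

In an orthogonal drawing, edges are chains of horizontal and vertical
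segments. Every \emph{4-planar} graph, that is, every planar graph of maximum
degree at most~4, has such a drawing without crossings. Bends can usually not
be avoided, and they do more harm on some edges than on others. The problem
\OFD{} models this by giving each edge $e$ a function $\cost_e$. It asks for
a planar orthogonal drawing that minimizes $\sum_e\cost_e(\beta_e)$, where
$\beta_e$ is the number of bends of~$e$. In the decision problem \FD{} each
edge instead has an upper bound on its number of bends, called its
\emph{flexibility}.

For a fixed planar embedding and convex costs, Tamassia's flow
network~\cite{t87} yields an optimal drawing. If the embedding is free, Garg
and Tamassia~\cite{gt01} show that even the existence of a drawing without
bends is \NP-hard to decide. The hardness disappears when each edge may bend
once. Bl\"asius, Krug, Rutter and Wagner~\cite{bkrw14} solve \FD{} in
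polynomial time for positive flexibilities. Bl\"asius, Rutter and
Wagner~\cite{brw16} solve \OFD{} for convex costs with a free first bend, in
$\Oh(n\cdot T_{\flow}(n))$ time for biconnected graphs and in
$\Oh(n^2\cdot T_{\flow}(n))$ time in general.

Bl\"asius, Lehmann and Rutter~\cite{blr16} give a framework that avoids the
extra factor for cutvertices. They allow monotone costs on series-parallel
graphs, and they solve \FD{} in the time of $\Oh(2^kn)$ maximum flow
computations, where $k$ counts the edges of flexibility~0 at vertices of
degree~4. Planar minimum-cost flows with polynomially bounded integer data can
now be computed in nearly linear time~\cite{dong22}. Even so, the above
bounds for 4-planar graphs are at least quadratic, because the outer face is
found by trying all roots of a decomposition tree. The use of flows also ties
the optimization to convex costs. For maximum degree~3 more is known. The
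total number of bends can be minimized in polynomial time~\cite{dlv98}, and
Didimo, Liotta, Ortali and Patrignani~\cite{dlop20} achieve linear time.

\paragraph{Contribution and Outline.}

Call an edge $uv$ \emph{heavy} if $\deg(u)+\deg(v)\ge7$. We solve \OFD{} in
$\Oh(n)$ time if 1)~all cost functions are monotone and 2)~the first bend of
every heavy edge is free (Theorem~\ref{thm:main}). The algorithm is
deterministic and only adds and compares costs, so these may be arbitrary
real numbers. Compared with~\cite{brw16}, the running time is optimal,
convexity is dropped, and fewer edges need a free bend. For instance, one can
now minimize the number of edges with more than one bend without limiting
how often these edges bend. As graphs of maximum degree~3 have no heavy edges,
the time bound of~\cite{dlop20} extends to all monotone costs. The constant
hidden in our running time is very large.

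After the preliminaries in Section~\ref{sec:prelim}, we show in
Section~\ref{sec:fixed} that flexibilities can be met in a given embedding if
and only if every clockwise cycle has weight at least~4. The weights are
non-negative, and every edge attached to the cycle from outside
contributes~1. Thus only cycles that run along cuts of at most three edges
matter. This extends the characterization of bendless plane graphs of maximum
degree~3 by Rahman, Nishizeki and Naznin~\cite{rnn03}; plane graphs with one
bend per edge were characterized by Morgana et al.~\cite{mms04}. The
observation that one bend per edge offsets the worst turn at a vertex
underlies~\cite{bkrw14,brw16} as well.

It remains to choose an embedding and to buy flexibilities at minimum cost,
for which no flow is needed. Section~\ref{sec:state} shows that the part of
the graph behind a small cut can be replaced by a table of constant size. In
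Section~\ref{sec:variable} we compute all tables in linear time. To handle all
outer faces of a large, highly connected part at once, we use the layering
technique of Baker~\cite{b94} and Eppstein~\cite{e99}.
Section~\ref{sec:hard} proves that both conditions are necessary.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Costs and Flexibilities}

The input graph $G$ is simple and 4-planar and has $n$ vertices. Components
can be drawn separately, so we assume that $G$ is connected and $n\ge2$. A
function $\cost_e\colon\mathbb N_0\to\mathbb R\cup\{\infty\}$ is
\emph{monotone} if it is non-decreasing. The \emph{first bend is free} if
$\cost_e(0)=\cost_e(1)$. An instance of \OFD{} is \emph{admissible} if all
cost functions are monotone and the first bend of every heavy edge is free.
Reading, adding and comparing costs takes constant time. Given flexibilities
$\flex(e)$, a drawing is \emph{valid} if each edge $e$ has at most $\flex(e)$
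bends. Edges of flexibility~0 are \emph{inflexible}.

\subsection{Cuts and the SPQR-Tree}

A \emph{3-cut} is a partition of the vertices into two sides joined by exactly
three edges. It is \emph{trivial} if one side is a single vertex. The
\emph{blocks} of a graph are its bridges and its maximal biconnected
subgraphs.

The SPQR-tree of a biconnected graph~\cite{dt96} has linear total size and can
be computed in linear time~\cite{gm00}. Its leaves, the Q-nodes, are the edges
of the graph. The skeleton $\skel(\mu)$ of an inner node $\mu$ is a cycle
(S-node), a bundle of parallel edges (P-node) or a simple triconnected graph
(R-node). It has at least three edges, one for each neighbor of $\mu$, and no
two P-nodes are adjacent. In a rooted tree, the leaves below $\mu$ form the
\emph{pertinent graph} of~$\mu$. It meets the rest of the graph in two
\emph{poles}, the ends of the \emph{parent edge} of $\skel(\mu)$. A
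triconnected planar graph has two embeddings on the sphere, which are mirror
images.

\subsection{Orthogonal Representations}

A \emph{corner} of a plane graph is the gap between two consecutive edges at a
vertex. An \emph{orthogonal representation} assigns to each corner $c$ a
positive integer $\alpha(c)$, its angle in units of $90^\circ$, such that the
angles at each vertex sum to~4. The \emph{rotation} of $c$ is $2-\alpha(c)$.
It also assigns to each directed edge $e$ an integer $\rot(e)$, the number of
right bends minus the number of left bends, which changes sign when $e$ is
reversed. Walking around a face with the face on the right, the rotations of
corners and edges must sum to 4 for an inner face and to $-4$ for the outer
face.

Every plane graph of maximum degree~4 has a representation, and every drawing
induces one. Conversely, every representation has a drawing in which each edge
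$e$ has $|\rot(e)|$ bends, and this drawing can be found in time linear in the
number of vertices and bends~\cite{t87}. So we call a representation
\emph{valid} if $|\rot(e)|\le\flex(e)$ for all~$e$. The rotation of a bridge
cancels in its face and can be changed at will.

All cycles in this paper are simple and directed. The rotation of a path or
cycle at a vertex is 2 minus the total angle on its right. Summing over the
vertices and edges of a cycle $C$ gives $\rot(C)$. If the outer face lies to
the left of $C$, then $C$ is \emph{clockwise} and $\rot(C)=4$. Otherwise
$\rot(C)=-4$. A \emph{leg} of $C$ is an end of an edge that attaches to $C$
from the left, so a chord on the left gives two legs. We write $\legs(C)$ for
their number.

\subsection{Circulations and Treewidth}

Let each arc of a directed graph have integer lower and upper bounds, the
former not exceeding the latter and possibly $-\infty$. By Hoffman's
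theorem~\cite{h60}, an integer circulation within these bounds exists if and
only if, for every node set $S$, the upper bounds of the arcs entering $S$
minus the lower bounds of the arcs leaving $S$ sum to at least~0.

A planar graph of radius $\rho$ has treewidth at most $3\rho+1$~\cite{rs84}.
For graphs of bounded treewidth, a tree decomposition of bounded width can be
found in linear time~\cite{b96}.

\section{Valid Drawings of Plane Graphs}
\label{sec:fixed}

In this section the embedding of $G$ is fixed, and every heavy edge has
flexibility at least~1. For an edge $e=uv$ and a cycle $C$ let
\[
  y(e)=\flex(e)+3-\frac{\deg(u)+\deg(v)}2
  \qquad\text{and}\qquad
  w(C)=\legs(C)+\sum_{e\in C}y(e).
\]
By the assumption on heavy edges, $y(e)$ is a non-negative multiple of $1/2$.
Note also that $\flex(e)\ge5$ implies $y(e)\ge4$.

\begin{theorem}
  \label{thm:cycles}
  Let every heavy edge of the plane graph $G$ have positive flexibility. Then
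  $G$ has a valid orthogonal representation if and only if $w(C)\ge4$ for
  every clockwise cycle~$C$.
\end{theorem}

\begin{proof}
  Fix any representation of $G$, valid or not. For a cycle $C$ let
  \[
    \slack(C)=\sum_{e\in C}\bigl(\flex(e)-\rot(e)\bigr)
      +\sum_c\bigl(\alpha(c)-1\bigr),
  \]
  where $c$ ranges over the corners at vertices of $C$ that lie to its right.
  A vertex $v$ with $\ell$ legs has $\deg(v)-1-\ell$ such corners. They
  contribute $\ell+3-\deg(v)$ minus the rotation of $C$ at~$v$. Distributing
  $3-\deg(v)$ evenly over the two edges of $C$ at $v$ gives
  \begin{equation}
    \label{eq:slack}
    \slack(C)=w(C)-\rot(C).
  \end{equation}
  In a valid representation all slacks are non-negative, which proves
  necessity.

  Now assume that the condition holds. Since $w\ge0$,
  Equation~\eqref{eq:slack} shows that cycles of both orientations have
  non-negative slack. We build a network on the vertices and faces of~$G$.
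  Direct each edge $e$ arbitrarily and add an arc from its left to its right
  face, with bounds $-\flex(e)-\rot(e)$ and $\flex(e)-\rot(e)$. For each corner
  $c$ add an arc from its vertex to its face, with bounds $-\infty$ and
  $\alpha(c)-1$. Given an integer circulation, we add its values to the edge
  rotations and subtract them from the angles. The result is a valid
  representation.

  It remains to check Hoffman's condition for a node set~$S$. If a vertex in
  $S$ is incident to a face outside $S$, the sum is infinite, so assume that
  this does not happen. Let $D$ be the set of edges that separate a face in
  $S$ from a face outside $S$, directed so that the former is on the right. No
  vertex of $D$ is in~$S$. Hence Hoffman's sum is at least
  \[
    \sum_{e\in D}\bigl(\flex(e)-\rot(e)\bigr)+\sum_c\bigl(\alpha(c)-1\bigr),
  \]
  where $c$ ranges over the corners at vertices of $D$ that lie in faces
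  of~$S$. Incoming and outgoing edges of $D$ alternate around each vertex, so
  $D$ decomposes into cycles. At a vertex with two edges of $D$, the corners in
  faces of $S$ are those to the right of the one cycle through it. At a vertex
  with four edges of $D$, all angles are~1. The displayed sum therefore equals
  the total slack of these cycles, which is non-negative.
\end{proof}

To construct the representation we avoid the circulation and reduce to maximum
degree~3. Rahman, Nishizeki and Naznin~\cite{rnn03} find an orthogonal drawing
without bends of a plane graph of maximum degree~3 in linear time, whenever
one exists.

\begin{lemma}
  \label{lem:draw}
  If the condition of Theorem~\ref{thm:cycles} holds and all flexibilities are
  at most~5, a valid drawing can be computed in $\Oh(n)$ time.
\end{lemma}

\begin{proof}
  The case that $G$ is a cycle is immediate. Otherwise we cut $G$ at all
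  vertices of degree other than~2 into paths, called \emph{threads}, whose two
  ends may coincide. The \emph{budget} $b$ of a thread is its total flexibility
  plus its number of inner vertices. The thread can take exactly the total
  rotations in $[-b,b]$, and only this total matters for the faces. A thread
  that ends in a vertex of degree~1 consists of bridges. We give it budget~1
  and straighten it at the end. Now every thread with an end of degree~4 has
  $b\ge1$.

  We construct a plane graph $G'$ of maximum degree~3 and size $\Oh(n)$.
  Replace each vertex of degree~4 by a 4-cycle that bounds an inner face, with
  one thread attached to each of its vertices. Without bends this cycle is a
  rectangle, and each thread leaves it in one of two directions, a left and a
  right one. The four left options are distinct, and we take them as the four
  directions at the original vertex. The right option then amounts to a right
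  bend at the start of the thread. So an end of degree~4 adds a freely chosen
  rotation from $\{0,1\}$ to a thread that leaves it, and from $\{-1,0\}$ to a
  thread that enters it.

  Replace a thread by a path with $b-1$ inner vertices if both ends have
  degree~4, and with $b$ inner vertices otherwise. If exactly one end has
  degree~4, direct the path away from that end and attach a pendant edge to the
  right of one inner vertex. This restricts the rotation there to $\{-1,0\}$.
  In every case the possible total rotations are exactly the integers in
  $[-b,b]$. Hence a valid representation of $G$ yields a bendless one of~$G'$.
  Conversely, a bendless representation of $G'$, found by~\cite{rnn03}, yields
  a valid one of $G$ in linear time.
\end{proof}

\section{State Graphs and Their Reduction}
\label{sec:state}

We now phrase the choice of embedding, outer face and flexibilities in a form
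that is preserved when a subgraph is contracted.

Let $N$ be a connected, loopless, planar multigraph of maximum degree~4. We
call its vertices \emph{nodes}. Let $\pi$ be a clockwise order of the edges at
a node. For distinct edges $a$ and $b$ at this node, $\lambda_\pi(a,b)$ denotes
the number of its edges to the left of a walk that enters along $a$ and leaves
along~$b$. A \emph{state} of the node is a triple $(\pi,m,d)$, where
$m\in\{0,1\}$ and
\[
  d(a,b)\in\{0,\tfrac12,1,\dots,4\},\qquad d(a,b)\ge\lambda_\pi(a,b)
\]
for all such pairs $(a,b)$. The state is \emph{marked} if $m=1$. The number of
states is bounded by a constant. A \emph{table} gives each state a cost in
$\mathbb R\cup\{\infty\}$, and $N$ with a table at each node is a \emph{state
graph}.

Suppose that a state is chosen for each node and that the orders $\pi$ form an
embedding on the sphere. The \emph{weight} $d(C)$ of a cycle $C$ is the sum of
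the values $d(a,b)$ over its nodes, where $C$ enters the node along $a$ and
leaves along~$b$. Thus $d(C)\ge\legs(C)$. A cycle is \emph{active} for a node
$z$ if $z$ lies on it or to its left. The choice is a \emph{solution} if exactly
one node $z$ is marked and every cycle that is active for $z$ has weight at
least~4. Let $\opt(N)$ be the minimum total cost of a solution.

A node is \emph{plain} if the states $(\pi,0,\lambda_\pi)$ cost~0 and all others
cost~$\infty$. Subdividing an edge by a plain node clearly changes nothing.

\begin{lemma}
  \label{lem:model}
  For an admissible instance $G$ one can construct in linear time a state graph
  $N$ such that $\opt(N)$ is the minimum cost of a drawing of~$G$. An optimal
  solution of finite cost yields an optimal drawing in linear time. The graph
  $N$ arises from $G$ by subdividing each edge once, and its nodes of degree~4
  are plain.
\end{lemma}

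\begin{proof}
  The vertices of $G$ become plain nodes. Let $a$ and $b$ be the edges at the
  node that subdivides~$e$. For each value $\flex(e)\in\{0,\dots,5\}$, excluding
  0 if $e$ is heavy, put $\bar y=\min\{y(e),4\}$ and offer three states at cost
  $\cost_e(\flex(e))$. The first is unmarked and has $d(a,b)=d(b,a)=\bar y$. The
  second is marked and has $d(a,b)=\bar y$ and $d(b,a)=4$. It declares the face
  to the left of the walk $a,b$ to be the outer face. The third is the second
  with $a$ and $b$ exchanged. Each state costs its cheapest offer, or $\infty$
  if there is none.

  A cycle that avoids the marked node is active if and only if it is clockwise.
  A cycle through the marked node either is clockwise and collects $\bar y$
  there, or is not clockwise and collects~4. Hence the chosen offers form a
  solution if and only if they describe an embedding, an outer face and
  flexibilities that satisfy the condition of Theorem~\ref{thm:cycles}. By
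  Lemma~\ref{lem:draw} and monotonicity, a solution yields a drawing of at most
  the same cost.

  Conversely, given a drawing, let $\flex(e)$ be the number of bends of $e$,
  raised to 1 if $e$ is heavy and straight. This does not change the cost, and
  the condition of Theorem~\ref{thm:cycles} holds. Lowering all flexibilities
  above 5 to 5 changes no value $\bar y$ and increases no cost.
\end{proof}

A \emph{piece} is a set $X$ of nodes such that $N[X]$ and $N-X$ are non-empty
and connected and are joined by at most three edges. Let $N/X$ be obtained by
contracting $X$ to a node~$u_X$, and let $N_X$ be obtained by contracting $N-X$
to a node~$p$. In every embedding of $N$, the two sides are separated by a
simple closed curve that crosses just the edges between them. Thus the
embeddings of $N$ are obtained by combining embeddings of $N/X$ and $N_X$ whose
orders at $u_X$ and $p$ are reverse to each other.

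Let $\sigma=(\pi,m,d)$ be a state of~$u_X$. For a cycle $C$ of $N_X$ define
\[
  \theta(C)=
  \begin{cases}
    4 & \text{if $C$ avoids $p$,}\\
    \min\{d(a,b),\,4-\lambda_\pi(a,b)\}
      & \text{if $C$ leaves $p$ along $a$ and returns along $b$.}
  \end{cases}
\]
Give $p$ a dummy state of cost~0. Its order is the reverse of $\pi$, it
contributes 0 to all weights, and it is marked if and only if $m=0$. A choice of
states for $X$ \emph{realizes} $\sigma$ if
\begin{compactenum}[(R1)]
\item the orders form an embedding of $N_X$,
\item exactly one node $z$ of $N_X$ is marked, and
\item every cycle $C$ of $N_X$ that is active for $z$ has weight at least
  $\theta(C)$.
\end{compactenum}
The \emph{summary} of $X$ is the table that assigns to each $\sigma$ the minimum
cost of a realization.

\begin{lemma}
  \label{lem:contract}
  If $u_X$ receives the summary of $X$ as its table, then $\opt(N/X)=\opt(N)$.
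  Replacing the state of $u_X$ in a solution of $N/X$ by a realization yields a
  solution of~$N$.
\end{lemma}

\begin{proof}
  Consider an embedding of $N$ and a node $z$, and let activity in $N/X$ and
  $N_X$ refer to the image of~$z$. A cycle contained in one side has the whole
  other side to its left or to its right, so contracting the other side does
  not affect its activity. Every other cycle $C$ enters $X$ exactly once, along
  an edge $a$, and leaves it along an edge~$b$. It corresponds to a cycle $C'$
  through $u_X$ and a cycle $C''$ through $p$, and any two such cycles with the
  same $a$ and $b$ combine to a cycle of~$N$. The image of $z$ lies on one of
  $C'$ and $C''$ as the contracted node, and $z$ has the same position relative
  to the other as relative to~$C$. So $C$ is active if and only if both $C'$ and
  $C''$ are.

  The number $\lambda=\lambda_\pi(a,b)$ is 1 if a third edge between the sides
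  lies to the left of $C$, and 0 otherwise. We claim that $C$ has at least
  $\lambda$ legs at nodes of each side. Indeed, the end of the third edge in
  that side either lies on $C$, or lies to its left and is joined to $C$ by a
  path within the side. Both cases give a leg. Hence the nodes of each side
  contribute at least $\lambda$ to $d(C)$.

  Given a solution of $N$, let $\pi$ be the induced order at $u_X$ and let $m$
  be the number of marked nodes in~$X$. Let $d(a,b)$ be the minimum of 4 and the
  weights of all active cycles $C''$ for $a$ and~$b$. By the claim this defines
  a state, and the states in $X$ realize it. An active cycle $C'$ through $u_X$
  either collects 4 at $u_X$ or has the same weight as an active cycle of~$N$.
  So we obtain a solution of $N/X$ of at most the same cost.

  Conversely, combine a solution of $N/X$ with a realization of the state
  of~$u_X$. Exactly one node is marked, and active cycles within one side have
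  weight at least~4. Let $C$ be any other active cycle. By (R3), the nodes in
  $X$ contribute at least $d(a,b)$ or at least $4-\lambda$. In the first case
  $d(C)\ge d(C')\ge4$. In the second case $d(C)\ge4$ by the claim.
\end{proof}

To \emph{eliminate} a piece $X$ means to replace $N$ by $N/X$, with a table for
$u_X$ that preserves the optimum. Time bounds for eliminations include the time
to turn an optimal solution of $N/X$ into one of~$N$. For this purpose we store
an optimal realization with each finite entry of a summary. Pieces of constant
size can be eliminated in constant time by trying all states.

A separation pair may give rise to a cut of four edges. The next operation
turns such a cut into a smaller one. To \emph{split} a plain node of degree~4,
we replace it by two adjacent nodes that each keep two of its edges. For each
order $\pi$, a new node has one unmarked state of cost~0, in which $d(a,b)$
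counts the edges on the left and counts the new edge twice. All other states
cost~$\infty$.

\begin{lemma}
  \label{lem:split}
  Let $N$ be the union of edge-disjoint subgraphs $H$ and $H'$ that share only
  the nodes $s$ and $t$, where $s$ is plain and has two edges in each. Assume
  that $H-s$ and $H'-s$ are connected, and that in one of $H$ and $H'$ both
  edges at $s$ end in the same component of $N-\{s,t\}$. Then splitting $s$ into
  a node for $H$ and a node for $H'$ preserves the solutions of finite cost and
  their costs.
\end{lemma}

\begin{proof}
  Say the last assumption holds for~$H$. Then the edges of $H$ at $s$ lie on a
  cycle in $H-t$, and the connected graph $H'-s$ lies on one side of it. These
  two edges are therefore consecutive at $s$ in every embedding. So contracting
  the new edge is a bijection between the embeddings after and before the split.

  A cycle through both new nodes uses the new edge, since every other path
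  between them contains~$t$. Hence the cycles also correspond bijectively. The
  new nodes contribute exactly the number of legs at $s$ to the weight, and
  activity is unchanged since $s$ is not marked.
\end{proof}

\section{Optimal Drawings over All Planar Embeddings}
\label{sec:variable}

We eliminate pieces of increasing generality until the state graph has constant
size. A \emph{short subdivision} of a graph is obtained by subdividing each edge
at most once.

\subsection{Triconnected Graphs}

We begin with the pieces that cannot be decomposed further. The difficulty is
that the marked node may be any node of the piece.

\begin{lemma}
  \label{lem:core}
  Let $X$ be a piece such that $N_X$ is a short subdivision of a simple
  triconnected graph $K$ whose 3-cuts are all trivial. Then the summary of $X$,
  with optimal realizations, can be computed in $\Oh(|X|)$ time.
\end{lemma}

\begin{proof}
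  We treat each state $\sigma=(\pi,m,d)$ and each of the two embeddings of $N_X$
  separately. Fix both, and discard all states whose order disagrees with the
  embedding. It remains to satisfy (R2) and (R3) at minimum cost.

  \smallskip\noindent\emph{The cycles that matter.}
  A cycle with at least four legs always has weight at least $\theta(C)$. This
  is clear if it avoids $p$, and otherwise exactly $\lambda_\pi(a,b)$ of its
  legs are at~$p$. Call the remaining cycles \emph{critical}.

  Let $C$ be critical and let $Y$ be the set of vertices of $K$ strictly to its
  left. If $Y$ is non-empty, every edge of $K$ leaving $Y$ gives a leg. Then $Y$
  is a side of a 3-cut and $C$ has no other legs. The other side contains at
  least three vertices of $C$, so $|Y|=1$. If $Y$ is empty, there is at most one
  chord on the left. Thus the left side of $C$ contains no edge of $K$, one
  edge, or the three edges at a vertex of degree~3. Conversely, each face, each
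  edge and each vertex of degree~3 gives one critical cycle, because $K$ stays
  biconnected when an edge or a vertex is deleted.

  Let $F(C)$ be the set of the at most three faces to the left of~$C$. These
  faces have a node in common. Let $U(C)$ be the set of nodes on the zero, one
  or three edges of $K$ just described, including their ends. This set has at
  most seven nodes and is empty or connected. Each node lies in $\Oh(1)$ such
  sets. We represent $C$ by $F(C)$ and $U(C)$ and never list its nodes. An edge
  lies on $C$ if and only if exactly one of its faces is in $F(C)$, so
  $\theta(C)$ can be found in constant time.

  \smallskip\noindent\emph{A local test for (R3).}
  For a node $u$ on a face $f$, let $d_u(f)$ be the contribution of $u$ to the
  boundary of $f$, traversed with $f$ on the left. Let $d_u(C)$ be the
  contribution of $u$ to~$C$. A node of $C$ outside $U(C)$ has no leg. It lies
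  on exactly one face $f\in F(C)$ and satisfies $d_u(C)=d_u(f)$. Also, every
  node outside $U(C)$ on a face of $F(C)$ lies on~$C$. Therefore
  \begin{equation}
    \label{eq:local}
    d(C)=\sum_{u\in U(C)\cap C}d_u(C)
      +\sum_{f\in F(C)}\Bigl(\sum_{u\in f}d_u(f)
      -\sum_{u\in f\cap U(C)}d_u(f)\Bigr).
  \end{equation}
  Let $W(f)=\min\{32,\sum_{u\in f}d_u(f)\}$. Each subtracted sum
  in~\eqref{eq:local} is at most~28. So using $W(f)$ in place of
  $\sum_{u\in f}d_u(f)$ does not change $\min\{4,d(C)\}$. Let $h(f)\in\{0,1\}$
  indicate whether the marked node lies on~$f$. Then $C$ is active if and only
  if $h(f)=1$ for some $f\in F(C)$. Hence (R3) can be tested for $C$ in constant
  time from the states on $U(C)$ and the values of $W$ and $h$ on $F(C)$.

  \smallskip\noindent\emph{Layers.}
  Let $A$ be the planar graph obtained from $N_X$ by adding a vertex in each face
  and joining it to all nodes of that face. The \emph{level} of a node or face
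  is its distance from $p$ in~$A$. Let $A_i$ be the subgraph induced by the
  levels $i-4,\dots,i+4$. These graphs have total size $\Oh(|X|)$. Deleting the
  higher levels and contracting the lower ones, if any, gives a planar graph of
  radius at most~9 that contains~$A_i$. So $A_i$ has bounded treewidth.

  For each $i$ we find the cheapest realization whose marked node has level~$i$.
  Call a critical cycle $C$ \emph{relevant} if all faces in $F(C)$ have levels
  in $[i-3,i+3]$. All nodes of these faces then lie in~$A_i$. Every active
  critical cycle is relevant, since one of its faces contains the marked node
  and its faces share a node. The nodes outside $A_i$ can thus take their
  cheapest unmarked states. After computing prefix and suffix sums over the
  levels, we know their total cost in constant time.

  \smallskip\noindent\emph{The dynamic program.}
  Compute a rooted binary tree decomposition of $A_i$ with bounded width and
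  $\Oh(|A_i|)$ bags. For each relevant $C$, add $U(C)\cup F(C)$ to every bag
  that originally meets $U(C)$. If $U(C)$ is non-empty, these bags form a
  subtree, and each added element lies in $U(C)$ or is adjacent to it. The
  result is therefore still a tree decomposition, and its width is still
  bounded. Now each set $U(C)\cup F(C)$ lies in a bag; if $U(C)$ is empty, this
  set is a single face. Assign each node, each node--face incidence of $A_i$ and
  each relevant cycle to one bag that contains the elements involved.

  An entry for a bag specifies a state for each of its nodes, where marked
  states are allowed only on level~$i$. For each of its faces it specifies
  guessed values of $W$ and $h$, and the partial values due to the incidences
  assigned to the subtree of the bag. It also specifies the number, 0 or 1, of
  marked nodes assigned to this subtree. There are $\Oh(1)$ entries, and for
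  each we compute bottom up the minimum cost of the nodes assigned to the
  subtree.

  Entries of adjacent bags must agree on shared states and guesses. Costs, mark
  counts and partial values are added, where partial values of $W$ are truncated
  at~32. Each relevant cycle is tested at its bag with the guessed values. In the
  topmost bag containing a face, the partial values must equal the guesses.
  (They may miss nodes outside $A_i$ for faces on the levels $i\pm4$, but no
  test uses these faces.) At the root the mark count must be~1. This takes
  $\Oh(|A_i|)$ time. Finally we take the best $i$ and trace back a realization
  for it.
\end{proof}

\begin{lemma}
  \label{lem:tri}
  Let $X$ be a piece such that $N_X$ is a short subdivision of a simple
  triconnected graph~$K$. Then $X$ can be eliminated in $\Oh(|X|)$ time.
\end{lemma}

\begin{proof}
  First note that contracting one side of a non-trivial 3-cut keeps $K$ simple
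  and triconnected. Each side has at least three vertices, since two vertices of
  degree at least~3 have at least four edges to the rest. By triconnectivity the
  cut edges thus have three distinct ends on each side, so the contracted graph
  is simple and has at least four vertices. A separating set of at most two
  vertices would have to contain the new vertex. Each remaining component would
  then need two of the three cut edges to have three neighbors in $K$, which is
  impossible.

  Let $q=p$ if $p$ is a vertex of $K$, and otherwise let $q$ be an end of the
  edge that $p$ subdivides. Let $\mathcal L$ contain, for each non-trivial
  3-cut, the side that avoids~$q$. Any two sets $Y,Y'\in\mathcal L$ are nested or
  disjoint. Otherwise the two cuts divide the vertices into four non-empty
  parts. Each part is left by at least three edges, and by submodularity of the
  cut function by exactly three. As $Y$ is the union of two parts, it is then
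  left by an even number of edges, a contradiction.

  The 3-cuts of $K$ are the triangles of its dual, a simple planar graph, so they
  can be listed in linear time~\cite{cn85}. Number the vertices in preorder of a
  spanning tree rooted at~$q$. The side $Y$ of a cut consists of the vertices
  whose tree path to $q$ has an odd number of cut edges. This is a symmetric
  difference of at most three intervals. We thus get $|Y|$ and the ends of the
  cut edges in $Y$ in constant time, and we can bucket sort $\mathcal L$ by size.

  We process the sets $Y\in\mathcal L$ in increasing order of size. The current
  nodes of $Y$, together with the subdivision nodes on edges inside $Y$, form a
  piece $X'$ that we collect by a search starting at the cut. The graph $N_{X'}$
  is a short subdivision of the graph that arises from $K$ by contracting the
  complement of $Y$ and the maximal members of $\mathcal L$ properly contained
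  in~$Y$. This graph is simple and triconnected. A non-trivial 3-cut in it would
  give a member of $\mathcal L$ that is properly contained in $Y$ but lies in
  none of the maximal ones. So Lemma~\ref{lem:core} applies, and we
  eliminate~$X'$. At the end it applies for the same reason to what is left
  of~$X$. Each node is eliminated once and only $|\mathcal L|+1$ nodes are
  created, so the total time is linear.
\end{proof}

\subsection{Biconnected Graphs}

\begin{lemma}
  \label{lem:bi}
  Let $B$ be a simple block of $N$ and let $v$ be a node of $B$ with at most
  three edges in~$B$. Assume that the other nodes of $B$ have all their edges in
  $B$ and are plain if they have degree~4. Then $V(B)\setminus\{v\}$ is a piece,
  and it can be eliminated in $\Oh(|B|)$ time.
\end{lemma}

\begin{proof}
  The set is a piece since $B-v$ is connected and only $v$ joins $B$ to the rest
  of~$N$. If $B$ is a bridge there is nothing to do. Otherwise we root the
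  SPQR-tree of $B$ at an inner node $\tau$ such that the two or three edges of
  $B$ at $v$ lie in different subtrees below~$\tau$. For $\mu\ne\tau$, the
  pertinent graph of $\mu$ then either avoids $v$ or has $v$ as a pole with a
  single edge.

  We process the inner nodes $\mu\ne\tau$ bottom up and replace each pertinent
  graph by a path of two edges between its poles. When we reach $\mu$, its
  current pertinent graph $H$ is thus a short subdivision of $\skel(\mu)$ without
  the parent edge. Let $X$ initially consist of the nodes of $H$ other than the
  poles. We treat each pole $s$ as follows, where $t$ denotes the other pole.
  \begin{compactenum}[(1)]
  \item If $s$ has one edge in $H$, we do nothing. This covers the case $s=v$.
  \item Otherwise, if $s$ has one edge outside $H$, we subdivide that edge by a
    plain node and add $s$ to~$X$. The new node takes the place of $s$ in the
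    remaining skeletons.
  \item Otherwise $s$ has two edges in $H$ and two outside. We split $s$
    accordingly and add the new node for $H$ to~$X$. The other new node takes
    the place of $s$ in the remaining skeletons.
  \end{compactenum}
  We check that Lemma~\ref{lem:split} applies in case~(3). The node $s$ is plain,
  as we never create nodes of degree~4. The current block is biconnected, so both
  sides of the separation stay connected when $s$ is removed. Finally, $\mu$ or
  its parent is an S- or R-node. The corresponding side of the block has no edge
  $st$ and stays connected when both poles are removed.

  Now $X$ is a piece that is left by two edges, and eliminating it produces the
  desired path. If $\mu$ is a P-node, $X$ has constant size since degrees are at
  most~4. If $\mu$ is an S-node, $X$ is a path of nodes of degree~2, and we
  repeatedly eliminate two adjacent ones. If $\mu$ is an R-node, $N_X$ is a short
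  subdivision of $\skel(\mu)$ in which $p$ subdivides the parent edge, and we use
  Lemma~\ref{lem:tri}. Each case takes $\Oh(|\skel(\mu)|)$ time.

  At the root, the block has become a short subdivision of $\skel(\tau)$. The
  same three cases eliminate its nodes other than $v$, with $p$ in the place
  of~$v$.
\end{proof}

\subsection{Connected Graphs}

The tables already record whether a piece contains the outer face. A single pass
over the blocks is therefore enough, and no root has to be guessed.

\begin{theorem}
  \label{thm:main}
  \OFD{} can be solved in $\Oh(n)$ time if all cost functions are monotone and
  $\cost_e(0)=\cost_e(1)$ holds for every edge $e=uv$ with
  $\deg(u)+\deg(v)\ge7$.
\end{theorem}

\begin{proof}
  Construct the state graph $N$ of Lemma~\ref{lem:model} and fix a node $r$ of
  degree~2. The \emph{top} of a block is its node closest to~$r$. The top has at
  most three edges in the block, since it is $r$ or has an edge in a block closer
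  to~$r$. We process the blocks bottom up and shrink each to its top and one
  further node.

  Let $B$ be the current block and $v$ its top. If a node $u\ne v$ of $B$ is the
  top of other blocks, these have already been shrunk. Together with $u$ they
  form a piece of at most four nodes, which we eliminate. This leaves $B$
  unchanged as a graph. Afterwards $B$ satisfies the assumptions of
  Lemma~\ref{lem:bi}, and we eliminate $V(B)\setminus\{v\}$.

  After $\Oh(n)$ time at most three nodes remain, and we find an optimal solution
  by trying all states. If the optimum is infinite, we report that every drawing
  has infinite cost. Otherwise we undo all steps to get an optimal solution of
  $N$, and Lemma~\ref{lem:model} gives an optimal drawing.
\end{proof}

Costs in $\{0,\infty\}$ give the following special case.

\begin{corollary}
  \FD{} can be solved in $\Oh(n)$ time if no heavy edge is inflexible. In
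  particular, one can test in linear time whether a 4-planar graph has a planar
  orthogonal drawing with at most one bend per edge.
\end{corollary}

\section{Necessity of the Two Conditions}
\label{sec:hard}

In this section an edge is \emph{free} if any number of bends costs~0. An edge of
flexibility $k$ costs 0 with up to $k$ bends and $\infty$ otherwise.

\subsection{Inflexible Heavy Edges}

There are two kinds of heavy edges. Bl\"asius, Lehmann and
Rutter~\cite[Section~3]{blr16} show that \FD{} is \NP-hard even if both ends of
every inflexible edge have degree~4. The other kind is hard on its own as well.

\begin{theorem}
  \label{thm:hard-degree}
  \FD{} is \NP-hard even if every inflexible edge joins a vertex of degree~3 to
  a vertex of degree~4.
\end{theorem}

\begin{proof}
  Take a connected instance $G$ in which both ends of every inflexible edge have
  degree~4. Making the bridges free does not change the answer. We replace each
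  remaining inflexible edge $st$ by a gadget, which we describe by a drawing.

  Place $s$, a square $D_1$, a vertex $q$, a square $D_2$ and $t$ from left to
  right. Each $D_i$ is an 8-cycle formed by its four corner vertices and the
  midpoints $a_i$, $c_i$, $b_i$ and $c_i'$ of its left, top, right and bottom
  side. Add the edges $sa_1$, $b_1q$, $qa_2$ and $b_2t$. All edges so far are
  inflexible. Above them place a path $T$ with eleven vertices. Join its
  vertices, in order and by one edge each, to the upper left vertex of $D_1$
  (twice), to $c_1$, to the upper right vertex of $D_1$ (twice), to $q$, and then
  in the same way to~$D_2$. Add a path $T'$ symmetrically below. The edges at $T$
  and $T'$ are free. The midpoints have degree~3, while $s$, $t$, $q$ and the
  corner vertices have degree~4. So the resulting instance $G'$ has the required
  form. A valid drawing of $G$ extends to $G'$ by drawing each gadget close to
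  its straight edge.

  Conversely, consider a valid drawing of~$G'$. The cycle $D_i$ has no chord, and
  $G'-D_i$ is connected since $st$ is not a bridge. Hence $D_i$ bounds a face. In
  this face the four vertices of degree~4 have rotation~1 and the midpoints have
  rotation at least~0. So it is an inner face and all midpoints have rotation~0.
  Thus $D_i$ is a rectangle, and the third edges at $a_i$ and $b_i$ leave it in
  opposite directions.

  Consider the closed curve that runs from $q$ via $T$ to $c_1$, through the face
  bounded by $D_1$ to $c_1'$, and via $T'$ back to~$q$. It separates $a_1$
  from~$b_1$. It does not separate $a_1$ from $a_2$, as these are joined by a
  path through $s$, the rest of the graph, $t$ and~$D_2$. So $b_1q$ and $qa_2$ are
  opposite edges at~$q$. It follows that the path from $s$ to $t$ along $D_1$, $q$
  and $D_2$ has rotation~0. Keeping only this path of each gadget yields a valid
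  representation of~$G$.
\end{proof}

\subsection{Non-Monotone Costs}

Without monotonicity an edge can be forced to bend more than it needs to. We
iterate this effect to move a large amount of rotation between faces, a role
played by the tendrils in the reduction of Garg and Tamassia~\cite{gt01}.

Let $K$ be a triconnected cubic plane graph, let $t$ be a vertex on a face $f$,
and let $a$ and $b$ be the edges of $f$ at~$t$. We build a \emph{pump of length
$k$} at $t$ in $f$ as follows. Starting from $t=u_0=v_0$, subdivide $a$ by
$w_1,u_1,\dots,w_k,u_k$ and $b$ by $v_1,\dots,v_k$. The edges between $t$ and
$u_k$ and between $t$ and $v_k$ get flexibility~1. The remaining parts of $a$ and
$b$ keep the roles and costs of $a$ and~$b$. For $j=1,\dots,k$ add the edge
$e_j=u_jv_j$ inside~$f$. It costs 0 with at most $j$ or exactly $j+2$ bends, and
$\infty$ otherwise.

These edges cut $k$ \emph{cells} off $f$, where cell $j$ has $w_j$ on its boundary.
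We keep the name $f$ for the rest of the face. In cell $j$ place a path of new
vertices and join them, in order and by one edge each, to $u_j$, to $w_j$ (twice),
to $t$ if $j=1$, and to~$v_j$. All edges at this path are free. Now $t$ and all
$u_j$, $v_j$ and $w_j$ have degree~4. An \emph{anchor} is a pump of length~1 in
which $e_1$ has flexibility~1 instead.

\begin{lemma}
  \label{lem:pump}
  Let $G$ arise from $K$ by building one anchor and any number of pumps at
  distinct vertices. Every drawing of $G$ of finite cost induces the given
  spherical embedding of $K$, up to mirroring, and has its outer face in the cell
  of the anchor. A pump of length $k$ in $f$ contributes rotation $-k$ to $f$ and
  a total of $k+2$ to the other two faces of $K$ at its vertex. Moreover, a pump
  on its own has such a drawing of cost~0.
\end{lemma}

\begin{proof}
  Subdividing two edges and joining the new vertices preserves triconnectivity.
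  So without the paths in the cells, $G$ is a subdivision of a triconnected graph.
  Cell $j$ is the only face of this graph that contains $u_j$, $v_j$ and $w_j$,
  so each path lies in its cell.

  Traverse the boundary of cell $j$ with the cell on the right. Let $r_j$ be the
  rotation of $e_j$, and let $s_j\le3$ be the total rotation of the edges
  $u_{j-1}w_j$, $w_ju_j$ and $v_{j-1}v_j$. The rotation is 0 at $u_j$ and $v_j$ and
  $-1$ at~$w_j$. For $j>1$, the edge $e_{j-1}$ and its two ends contribute
  $2-r_{j-1}$. For $j=1$, the vertex $t$ contributes $0=2-r_0$, where we put
  $r_0=2$. Unless the outer face lies in the cell, the total is~4, that is,
  \[
    r_j=r_{j-1}+3-s_j\ge r_{j-1}.
  \]
  For the anchor this would give $r_1\ge2$, so its cell contains the outer face.
  The equation thus holds for all cells of pumps. If $r_{j-1}=j+1$, then $e_j$ has
  at least $j+1$ bends and hence exactly $j+2$. By parity $r_j=j+2$. Induction
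  gives $r_k=k+2$, and the pump contributes $2-r_k=-k$ to~$f$.

  Now cut the three edges that leave the pump, so that they end in vertices of
  degree~1. The outer face of the resulting drawing has rotation $-4$, of which
  $-6$ is due to these ends. So the pump contributes 2 to its three faces in
  total. Finally, the values $r_j=j+2$ and $s_j=2$ satisfy all equations, and the
  free edges can be routed inside the cells.
\end{proof}

\begin{theorem}
  \label{thm:hard-monotone}
  \OFD{} is \NP-hard even if all costs are in $\{0,1,\infty\}$ and
  $\cost_e(0)=\cost_e(1)=0$ holds for every edge~$e$.
\end{theorem}

\begin{proof}
  We reduce from the planar Steiner tree problem. Given a connected planar graph
  $P$, a set $Z$ of terminals and an integer $\kappa$, it asks whether $\kappa$
  edges suffice to connect~$Z$. This is \NP-hard: connected vertex cover in planar
  graphs is \NP-hard~\cite{gj77} and reduces to it by subdividing each edge with
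  a terminal. We may assume that $P$ has at least four vertices.

  Root a spanning tree of $P$ at a terminal $z_0$, and let $n_f$ be the number of
  terminals in the subtree of a vertex~$f$. Extend $P$ to a simple plane
  triangulation. For each vertex $f$ with parent $g$ and $n_f>0$, insert a new
  vertex $g_f$ into a triangle at the edge $fg$, join it to the vertices of that
  triangle, and \emph{reserve} the triangle $fgg_f$. A reserved triangle contains
  only one edge of $P$ and is never subdivided again.

  Let $K$ be the dual of the final triangulation and let $\nu$ be its number of
  vertices. It is cubic and triconnected, and we identify its faces with the
  vertices of the triangulation. On each edge of $K$, up to six bends cost~0. More
  bends cost 1 if the edge is dual to an edge of $P$, 0 if it is dual to an edge
  $gg_f$, and $\infty$ otherwise. Let $L=20\nu$. At the vertex dual to each
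  reserved triangle $fgg_f$ we build a pump of length $Ln_f$ in~$f$. At some other
  vertex we build an anchor. The resulting instance $G$ has polynomial size. We
  show that it has a drawing of cost at most $\kappa$ if and only if $\kappa$
  edges connect~$Z$.

  Given such a drawing, select the at most $\kappa$ edges of $P$ whose duals have
  more than six bends. Suppose that some component of the selected spanning
  subgraph contains a terminal but not~$z_0$. Let $S$ consist of the vertices of
  this component and of all $g_f$ for which the parent $g$ of $f$ belongs to it.
  By Lemma~\ref{lem:pump} the faces in $S$ are inner faces, so their rotations sum
  to $4|S|>0$.

  We bound this sum from above. An edge of $K$ contributes only if exactly one of
  its faces is in $S$, and then it has at most six bends. This gives at most
  $9\nu$. An unchanged vertex of $K$ contributes at most~3. The anchor contributes
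  at most~11, namely seven corners and four edges of flexibility~1. The pump for
  $f$ and its parent $g$ contributes at most $2+Ln_f([g\in S]-[f\in S])$, where
  brackets denote indicators. Telescoping along the tree path from each terminal
  to $z_0$ gives
  \[
    \sum_{f\ne z_0}n_f\bigl([g\in S]-[f\in S]\bigr)=-|Z\cap S|\le-1.
  \]
  The total is thus at most $9\nu+11\nu-L=0$, a contradiction. So the selected
  edges connect~$Z$.

  Conversely, suppose that $\kappa$ edges connect~$Z$. Start with $K$ and the
  anchor only, and choose the outer face in its cell. Give flexibility~5 to all
  edges not on the boundary of the cell. The clockwise boundary of the cell has
  five legs, and every other clockwise cycle has an edge with $y(e)\ge4$. By
  Theorem~\ref{thm:cycles} there is a valid representation.

  Insert the pumps, drawn as in Lemma~\ref{lem:pump}. Only the rotation sums of the
  faces of $K$ are now wrong, and changing the rotation of an edge moves an error
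  between its two faces. Suppose that the vertex of the pump for $f$ had rotation
  $\rho\in\{0,1\}$ in~$f$. The pump then causes an error of $-Ln_f-\rho$ in $f$ and
  of $Ln_f+\rho$ in $g$ and $g_f$ together. We move the error of $g_f$ to $g$ across
  the free edge between them, and we cancel $\rho$ with at most one more bend on the
  dual of~$fg$. The cost is still~0. Summed over all pumps, the remaining error is
  $-L$ at each terminal other than $z_0$, it is $L(|Z|-1)$ at $z_0$, and it is 0
  elsewhere. We cancel these errors across the duals of the $\kappa$ given edges,
  at cost at most~$\kappa$.
\end{proof}

\section{Conclusion}

We solved \OFD{} in linear time for all monotone cost functions that leave the
first bend of every heavy edge free. By Theorem~\ref{thm:hard-monotone},
monotonicity cannot be dropped. Theorems~\ref{thm:main}
and~\ref{thm:hard-degree} and the hardness result of~\cite{blr16} also settle
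every variant with monotone costs in which the degrees of its ends decide whether
an edge must have a free first bend. The problem takes linear time if this is
required for the degree pairs $\{3,4\}$ and $\{4,4\}$, and it is \NP-hard
otherwise.

The tables in Lemma~\ref{lem:core} have constant size but are far too large for
an implementation. It remains open how to turn Theorem~\ref{thm:cycles} into a
linear-time algorithm with small constants.

\end{document}
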